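# The Classical and Quantum Limits of the Mutual Geometric Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under local unitary evolution, the geometric phase of an entangled state generally differs from the sum of the phases of its parts. Williamson and Vedral traced this difference entirely to classical correlations for states with a Schmidt decomposition, and entirely to entanglement for W states. They suggested that these are the two limiting cases. We give necessary and sufficient conditions for each limit, for all $N$ qubit states with non-degenerate subsystems. If open paths are allowed, no entangled state attains either limit. For closed paths, each limit contains a family of pure states of dimension $2^N/\mathrm{poly}(N)$, whose relative entropy of entanglement we obtain exactly and which is nearly maximal, $N-O(\log N)$. The suggested classification fails even among symmetric states for every $N\ge5$, although all but an exponentially small fraction of symmetric states lie in neither limit.

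---

The phase of a quantum state keeps a record of the path that the state has followed. Berry found this geometric phase (GP) for adiabatic cycles [1], and it was later freed from the assumptions of adiabaticity [2], closure [3] and purity [4].

Local unitaries cannot alter entanglement, so the GP they generate is a natural probe of how fixed correlations shape the state space. It is well understood for two parties [5]. For many qubits, the discrete phases that arise when the whole state is cyclic have been related to polynomial invariants [6].

Williamson and Vedral [7] asked which correlations the GP responds to. Let $\Gamma$ be the GP of an $N$ qubit state $\rho$, and $\gamma_n^M$ that of its subsystem $\rho_n$. Let $\Gamma_S$ be the GP of a closest separable state (CSS) $\sigma$. This is a fully separable state minimizing $S(\rho\|\sigma)$, the minimum being the relative entropy of entanglement $E_R$ [9]. The mutual GP $\Delta\gamma=\Gamma-\sum_n\gamma_n^M$ then has a quantum and a classical part,

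$$\Delta\gamma_q=\Gamma-\Gamma_S,\qquad \Delta\gamma_c=\Gamma_S-\sum_n\gamma_n^M. \tag{1}$$

We call a local parallel transport a *loop* if it returns every subsystem to its initial state. A state is *solely classical* if, for some CSS, $\Delta\gamma_q=0$ on all loops. It is *solely quantum* if the same holds for $\Delta\gamma_c$.

Reference [7] showed that the S states $a|0\rangle^{\otimes N}+b|1\rangle^{\otimes N}$ are solely classical, and that the W (Dicke) states $|N,k\rangle$ with $k$ excitations are solely quantum. Its authors expected other symmetric states to show a mixture, with S and W probably the two limiting cases. Their sequel [8] added cluster states and two bound entangled families to the first class, and some mixtures of W states to the second. To our knowledge the classification has gone no further. These examples have at most one continuous parameter, and the most entangled are the cluster states, with $E_R=\lfloor N/2\rfloor$ [10].

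In this Letter we characterize both limits and show that they reach almost to maximal entanglement. As in [7], each $\rho_n$ is taken to be non-degenerate. Its eigenvectors are $|0\rangle$ and $|1\rangle$, in order of decreasing eigenvalue. We write $p$, $q$ and $p^\times$ for the diagonals of $\rho$, $\sigma$ and $\bigotimes_n\rho_n$ in the resulting product basis. A pure state is *free* if no two strings in its support differ in exactly one place. S and W states are free, as is any state that returns to its ray on a loop acting non-trivially on each qubit. With $H$ the Shannon entropy in bits and $c$ denoting positive absolute constants, we prove the following.

**(A)** *A state, pure or mixed, is solely classical if and only if it has a CSS with $\sigma_n=\rho_n$ for all $n$ and $q=p$. It is solely quantum if and only if it has a CSS with $\sigma_n=\rho_n$ for all $n$ and $q=p^\times$. For any entangled state and any CSS, almost every element of $SU(2)^N$ is the end point of an open path on which both parts in (1) are non-zero.*

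**(B)** *For all large $N$ there is a family of free, solely classical pure states of dimension at least $2^NN^{-37}-2$, with $E_R=H(p)\ge N-37\log_2N-2$. Conversely, every free, solely classical pure state has $E_R\le N-\log_2N+3$.*

**(C)** *For all large $N$ there is a family of solely quantum pure states of dimension at least $c\,2^NN^{-67}$, with $E_R\ge N-67\log_2N-O(1)$.*

**(D)** *For every $N\ge5$ there is an entangled symmetric pure state that is solely quantum and is not equivalent to a W state under local unitaries. For $N\ge3$, a solely classical symmetric pure state is either an S state or has non-zero amplitude on every $|N,k\rangle$. For large $N$, all but a fraction $e^{-cN}$ of symmetric pure states are in neither limit.*

In all our examples $\Delta\gamma$ is not identically zero, and the attribution holds for every choice of CSS. Local unitaries account for at most $3N$ of the dimensions in (B) and (C).

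We begin with the evolution $\mathcal U(t)=\bigotimes_nU_n(t)$, where $U_n(0)=I$. Following [7,8], we impose the parallel transport condition of [4] on each subsystem, so that $U_n^\dagger\dot U_n$ has zero diagonal. The GP of a state $\tau$ is its total phase less its dynamical phase,

$$\arg\operatorname{tr}[\tau\,\mathcal U(T)]+i\sum_n\int_0^T\operatorname{tr}[\tau_nU_n^\dagger\dot U_n]\,dt. \tag{2}$$

The second term vanishes when all $\tau_n$ are diagonal. Phases are compared modulo $2\pi$, wherever they are defined. In terms of the Pauli matrices $X,Y,Z$, the allowed generators are spanned by $iX$ and $iY$. The end points $U_n(T)$ therefore fill $SU(2)$, and those of loops fill the subgroup $\{e^{i\gamma_nZ}\}$.

The key to (A) is that the phase of an interference amplitude fixes its modulus, a multilinear analogue of signal reconstruction from phase [11]. Let $\mathcal G$ be $SU(2)^N$ or its diagonal subgroup. Put $F=\operatorname{tr}\tau\mathcal U$ and $G=\operatorname{tr}\tau'\mathcal U$, where $\tau$ is $\rho$ or $\bigotimes_n\rho_n$ and $\tau'$ is any state. We claim that *if $\arg F=\arg G$ on a subset of $\mathcal G$ of positive measure, then $F=G$ on $\mathcal G$.*

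By analyticity, $F\bar G=\bar FG$ throughout $\mathcal G$. By homogeneity this persists when each $U_n$ ranges over the real span of its group, which consists of real multiples of group elements. Fix $n$ and hold the other factors near $I$. Then $F$, $\bar F$ and $G$ are linear polynomials in the real coordinates of $U_n$. The first two are not proportional, since $F$ is close to $1$ at $U_n=I$ and close to $i\operatorname{tr}\rho_nZ\ne0$ at $U_n=iZ$. Hence $F$ divides $G$, and $G/F$ does not depend on $U_n$. This holds for each $n$, so $G/F=1$ near the identity and the two polynomials coincide.

Suppose now that all $\sigma_n$ are diagonal. On the diagonal subgroup, $F=G$ says that $\tau$ and $\tau'$ have the same diagonal. This gives both criteria in (A). It also shows that $\Delta\gamma$ vanishes on all loops only if $p=p^\times$.

On $SU(2)^N$, the equality $F=G$ says that $\tau=\tau'$. For entangled $\rho$ we have $\sigma\ne\rho$. We also have $\sigma\ne\bigotimes_n\rho_n$. Indeed, the product lies in the interior of the separable states on its support [12], so a small admixture of $\rho$ keeps it separable and, by convexity, lowers the relative entropy. Both parts in (1) are thus non-zero for almost every end point.

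Suppose instead that some $\sigma_n$ is not diagonal. Precede any path by $U_n(t)=\exp[it(X\cos\alpha+Y\sin\alpha)]$, $0\le t\le2\pi$. This leaves the end point, $\Gamma$ and the local phases unchanged. By (2) it shifts $\Gamma_S$ by an amount that fills an interval as $\alpha$ varies. Both parts can then be made non-zero, on loops as well as on open paths. This proves (A).

To apply (A) we need to recognize a CSS. We use the first-order test of [9,13], derived here in a form that covers singular $\sigma$. Let $|\psi\rangle$ lie in the support of a separable $\sigma$, and define

$$|v_s\rangle=(\sigma+s)^{-1}|\psi\rangle,\qquad L=\int_0^\infty|v_s\rangle\langle v_s|\,ds .$$

Then $\sigma$ is a CSS of $\psi$ if and only if

$$\langle\phi|L|\phi\rangle\le1\quad\text{for all product unit vectors }\phi. \tag{3}$$

For sufficiency, note that $\operatorname{tr}\sigma L=1$. Applying the resolvent identity twice and integrating gives

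$$\langle\psi|\ln\tau-\ln\sigma|\psi\rangle=\operatorname{tr}\tau L-1-\int_0^\infty\big\|(\tau+s)^{-1/2}(\tau-\sigma)v_s\big\|^2ds, \tag{4}$$

which under (3) is non-positive for every separable state $\tau$. For necessity, take $\tau=\sigma+\epsilon|\phi\rangle\langle\phi|$. By the Sherman–Morrison formula, the left side of (4) equals

$$\int_0^\infty\frac{\epsilon|\langle v_s|\phi\rangle|^2}{1+\epsilon\langle\phi|(\sigma+s)^{-1}|\phi\rangle}\,ds .$$

If $\sigma$ is a CSS, this is at most $\ln(1+\epsilon)$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives (3) by monotone convergence.

Call $\phi$ a *contact vector* if it saturates (3). By (4), any other CSS $\tau$ is a mixture of contact vectors and obeys

$$\tau|v_s\rangle=\sigma|v_s\rangle\quad\text{for all }s>0. \tag{5}$$

It also has the same subsystems as $\sigma$ (compare [14]). To see this, let $\phi$ be a contact vector and let $O_n$ act on qubit $n$. The form $I-L$ is non-negative on the plane of product vectors $O_n\phi$ and vanishes at $\phi$, so $\langle\phi|(I-L)O_n|\phi\rangle=0$. Hence $\operatorname{tr}\tau O_n=\operatorname{tr}\tau LO_n=\operatorname{tr}\sigma LO_n=\operatorname{tr}\sigma O_n$.

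Our first family is the classical one. Random states are known to be nearly maximally entangled [15], and random-phase ensembles are also highly entangled [16], but such estimates do not identify a CSS. For a set $C$ of strings and positive probabilities $p_x$, consider

$$|\psi\rangle=\sum_{x\in C}\theta_x\sqrt{p_x}\,|x\rangle,\qquad \sigma=\sum_{x\in C}p_x|x\rangle\langle x|,\qquad|\theta_x|=1. \tag{6}$$

With $\phi_x=\langle x|\phi\rangle$ we have

$$\langle\phi|L|\phi\rangle=\Big\|\sum_{x\in C}\bar\theta_x\phi_xu_x\Big\|^2,\qquad u_x(s)=\frac{\sqrt{p_x}}{p_x+s}, \tag{7}$$

where the $u_x$ are unit vectors in $L^2(0,\infty)$. For equal positive amplitudes, the choice $\phi=|+\rangle^{\otimes N}$ in (3) forces $|C|\le2^{N/2}$. To pass this barrier we control the large terms of (7) through the choice of $C$, and the small terms through random phases. The division into large and small terms follows Kahn and Szemerédi [17].

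Let $N$ be large. Fix a net $\mathcal N$ of $e^{O(N^2)}$ product unit vectors that approximates every product unit vector to within $2^{-N}$ in the norm $\sum_x|\phi_x|$. Accuracy $4^{-N}/N$ on each qubit suffices. Form $C_0$ by keeping each string independently with probability $\delta=N^{-37}$.

For $\phi\in\mathcal N$, call $x$ *light* if $|\phi_x|\le N^{-3}$. Let $V(\phi)$ be the sum of $|\phi_x|^2$ over the light strings of $C_0$. Since $e^y-1\le2y$ on $[0,1]$, we have $\mathbb E\,e^{N^6V}\le e^{2\delta N^6}\le e$. Thus $V>N^{-3}$ with probability at most $e^{1-N^3}$. With probability tending to one, therefore,

$$V(\phi)\le N^{-3}\quad\text{for all }\phi\in\mathcal N. \tag{8}$$

For $2\le m\le N$, call an ordered tuple of distinct strings $x^{(1)},\dots,x^{(m)}$ *crowded* if some product unit vector has amplitude of modulus greater than $m^{-3}$ on each of them. We count crowded tuples with a given first string. Let $k_n\le m-1$ be the number of strings that differ from the first at place $n$. Since $\mu^k(1-\mu)^{m-k}\le\binom mk^{-1}$ for $0\le\mu\le1$,

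$$m^{-6m}<\prod_{i=1}^m|\phi_{x^{(i)}}|^2\le\prod_{n=1}^N\binom m{k_n}^{-1}. \tag{9}$$

Each non-zero $k_n$ has $\binom m{k_n}\ge m$, so fewer than $6m$ of them are non-zero. This leaves at most $(Nm)^{6m}$ vectors $(k_n)$. By (9), each vector corresponds to at most $m^{6m}$ tuples. The total is at most $N^{18m}\le N^{36(m-1)}$.

Given that a string is in $C_0$, it therefore heads a crowded tuple within $C_0$ with probability at most $\sum_{m\ge2}(N^{36}\delta)^{m-1}=1/(N-1)$. Delete all such strings and call the remainder $C$. By the Chebyshev and Markov inequalities, $|C|\ge2^{N-1}N^{-37}$ with probability tending to one. Fix an outcome for which this bound and (8) both hold.

For any product unit vector, the $m$th largest $|\phi_x|$ on $C$ is now at most $m^{-3}$, for $2\le m\le N$. In particular, no two strings of $C$ differ in just one place. Also, fewer than $N$ strings of $C$ fail to be light, and apart from the largest their moduli sum to at most $\sum_{m\ge2}m^{-3}<0.203$.

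Next take any $p$, and choose the $\theta_x$ independently and uniformly. For $\phi\in\mathcal N$, the norm of the light part of the sum in (7) has mean at most $\sqrt V$. Changing $\theta_x$ changes this norm by at most $2|\phi_x|$. By McDiarmid's inequality [18], it exceeds its mean by $\lambda$ with probability at most $e^{-\lambda^2/(2V)}$. Hence, with probability at least $1-e^{-cN^3}$, it is less than $0.02$ for every $\phi\in\mathcal N$. When this happens, every product unit vector $\phi$ satisfies

$$\Big\|\sum_{x\in C\setminus\{x_0\}}\bar\theta_x\phi_xu_x\Big\|<0.24, \tag{10}$$

where $x_0$ is a string of $C$ on which the net vector approximating $\phi$ is largest.

This estimate implies the exact inequality (3). If $|\phi_x|\le1/\sqrt2$ for all $x\in C$, the norm in (7) is less than $1/\sqrt2+0.24<1$. Otherwise, for some $x\in C$,

$$|\phi\rangle\propto\bigotimes_n\big(|x_n\rangle+z_n|1-x_n\rangle\big), \tag{11}$$

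with $\|z\|^2\le\prod_n(1+|z_n|^2)-1<1$. On the whole ball $\|z\|\le1$, the normalized vector (11) has amplitude at least $e^{-1/2}$ at $x$. Since the second largest amplitude on $C$ never exceeds $1/8$, it follows that $x_0=x$ there. By (10), the vector-valued polynomial

$$h(z)=\sum_{y\in C\setminus\{x\}}\bar\theta_yu_y\prod_{n:\,y_n\ne x_n}z_n$$

has norm at most $0.24\sqrt e<0.4$ on the ball. It has no constant or linear term, so the Schwarz lemma on complex lines gives $\|h(z)\|\le0.4\|z\|^2$. For $0<\|z\|\le1$ we obtain

$$\langle\phi|L|\phi\rangle^{1/2}\le\frac{1+0.4\|z\|^2}{\sqrt{1+\|z\|^2}}<1. \tag{12}$$

Thus (3) holds, and the only contact vectors are the $|x\rangle$ with $x\in C$. By (5), the state $\sigma$ in (6) is the unique CSS, and $E_R=H(p)$.

The state $\psi$ is free, so its subsystems are diagonal and equal to those of $\sigma$. They are non-degenerate for an open dense set of $p$. By (A), $\psi$ is then solely classical, and $\Delta\gamma\not\equiv0$ because $p$ is not a product. The conditions on the light parts are finitely many strict inequalities, continuous in the amplitudes. Taking $p$ near uniform, we obtain a non-empty open set of solely classical states in the span of $C$ with $H(p)>\log_2|C|-1$. Its dimension is $2|C|-2$, which proves the first half of (B).

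For the converse, let $\psi$ be any free, solely classical state. Since $q=p$, each product vector in a decomposition of $\sigma$ is supported within the support of $p$. A product vector with free support is a basis vector. Hence $\sigma$ has the form (6), and $E_R=H(p)$.

Expand (3) to second order in the coordinates (11), about a string $x$ in the support. This gives $\operatorname{Re}z^{\mathsf T}Az\le\|z\|^2$. Here $A_{aa}=0$ and $A_{ab}=\langle x|L|x^{ab}\rangle$, where $x^{ab}$ is $x$ with bits $a$ and $b$ flipped. As $A$ is complex symmetric, Takagi's factorization gives $\|A\|\le1$, so each row has length at most one. On the other hand,

$$|\langle x|L|y\rangle|=\frac{\sqrt{p_xp_y}\,\ln(p_x/p_y)}{p_x-p_y}\ge\sqrt2\ln2>\frac1{\sqrt2}$$

whenever $p_x$ and $p_y$ are within a factor of two. No three neighbours of a single string can therefore have positive probabilities within a factor of two of each other, since they would give two such entries in one row.

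Now draw $\xi$ from $p$, and flip a uniformly random bit to obtain $\eta$. Given $\eta$, the sorted conditional probabilities of $\xi$ obey $r_{i+2}\le r_i/2$. Group them into consecutive pairs, indexed by $j=1,2,\dots$. The weights of the pairs at least halve at each step, so $j$ has mean at most $2$. Gibbs' inequality against the distribution $2^{-j}$ bounds its entropy by $2$, and hence $H(\xi|\eta)\le3$. Therefore

$$H(p)+\log_2N=H(\xi,\eta)\le N+3,$$

which completes (B).

Our second family is the quantum one. It is built from the first, using three qubit W states as labels that are mutually orthogonal although their closest separable states have the same diagonal. Write $|\mu,\varphi\rangle=\sqrt{1-\mu}\,|0\rangle+e^{i\varphi}\sqrt\mu\,|1\rangle$ and $\omega=e^{2\pi i/3}$. For $b=0,1,2$, let

$$|W_b\rangle=\big(\omega^b|100\rangle+\omega^{2b}|010\rangle+|001\rangle\big)/\sqrt3 .$$

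Let $\Omega_b$ be the uniform mixture over $\varphi$ of the vectors $\bigotimes_{k=1}^3|\tfrac13,\varphi+\tfrac{2\pi bk}3\rangle$. This is the known CSS of $W_b$ [19]. Its diagonal is a product distribution independent of $b$, its subsystems are those of $W_b$, and $\Omega_b|W_{b'}\rangle=\tfrac49\delta_{bb'}|W_b\rangle$.

For a three qubit product unit vector $\phi$, put $g_b=\tfrac32|\langle W_b|\phi\rangle|$. We need the inequality

$$g_0^2+\tfrac16(g_1^2+g_2^2)\le1. \tag{13}$$

By continuity we may take $\phi\propto\bigotimes_k(|0\rangle+z_k|1\rangle)$. Then (13) reads

$$\tfrac58\Big|\sum_kz_k\Big|^2+\tfrac38\sum_k|z_k|^2\le\prod_k(1+|z_k|^2).$$

Put $y_1=|z_2z_3|$ and cyclically, and $d_k=y_k-\tfrac12$. Label the qubits so that $d_1d_2\ge0$. The right side exceeds the left by at least

$$1+\sum_ky_k^2+y_1y_2y_3-\tfrac54\sum_ky_k=\sum_kd_k^2+\tfrac12d_3(d_1+d_2)+d_1d_2y_3\ge0,$$

which proves (13).

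Local phases permute the $W_b$ cyclically, so the point $(g_0^2,g_1^2)$ lies in the polygon with vertices $(0,0)$, $(1,0)$, $(0,1)$ and $(\tfrac67,\tfrac67)$. Since $2(6/7)^5<1$, strict convexity gives

$$g_0^{10}+g_1^{10}\le1, \tag{14}$$

with equality only if $g_0=1$ or $g_1=1$. If $g_0=1$, then (13) forces $z_1=z_2=z_3$, and maximality forces $|z_k|^2=\tfrac12$. In general, $g_b=1$ only for the vectors mixed in $\Omega_b$.

For $a\in\{0,1\}^\ell$, define label states on $30\ell$ qubits by

$$|f_a\rangle=\bigotimes_{i=1}^\ell|W_{a_i}\rangle^{\otimes10},\qquad \Omega_a=\bigotimes_{i=1}^\ell\Omega_{a_i}^{\otimes10},$$

and put $\kappa=(4/9)^{10\ell}$. For a product unit vector $\phi'$ on these qubits, let $g_b^{(ij)}$ be the value of $g_b$ on the $j$th triple of the $i$th group. The arithmetic–geometric mean inequality and (14) give

$$\sum_a\frac{|\langle f_a|\phi'\rangle|}{\sqrt\kappa}=\prod_{i=1}^\ell\Big(\prod_{j=1}^{10}g_0^{(ij)}+\prod_{j=1}^{10}g_1^{(ij)}\Big)\le1. \tag{15}$$

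Equality requires $\phi'$ to be one of the vectors mixed in some $\Omega_a$.

Now take $\ell=\lceil\log_22N\rceil$, $M=N-30\ell$ and $\epsilon=N^{-2}$. Let $\psi$ be an $M$ qubit state from the family (B). Let $\chi_0$ be its image under a Hadamard gate on every qubit, and give it weight $(1-\epsilon)^M$. For $1\le j\le M$, give weight $\epsilon(1-\epsilon)^{j-1}$ to the product state

$$|\chi_j\rangle=|+\rangle^{\otimes(j-1)}|0\rangle\,|\tfrac{1-\epsilon}2,0\rangle^{\otimes(M-j)} .$$

Each of these states has a unique CSS, with the same subsystems as the state itself. The CSS of $\chi_0$ has uniform diagonal.

The weighted sum of their CSS diagonals is a product distribution, in which each bit equals $1$ with probability $(1-\epsilon)/2$. Indeed, such bits are generated by forcing each one to $0$ with probability $\epsilon$ and otherwise tossing a fair coin. Term $j$ describes the case in which the first forced bit is the $j$th, and term $0$ the case in which none is forced.

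Adjoin the states $Z^{\otimes M}\chi_j$ and halve all the weights. Index the resulting $2M+2$ states by distinct strings $a\in\{0,1\}^\ell$. Denote the states, weights, closest separable states and test operators by $\chi_a$, $w_a$, $\sigma^{(a)}$ and $L_a$. Define

$$|\Psi\rangle=\sum_a\sqrt{w_a}\,|f_a\rangle|\chi_a\rangle,\qquad\sigma=\sum_aw_a\,\Omega_a\otimes\sigma^{(a)}. \tag{16}$$

Then $|v_s\rangle=\sum_a\sqrt{w_a}\,|f_a\rangle\otimes(\kappa w_a\sigma^{(a)}+s)^{-1}|\chi_a\rangle$. For a product unit vector $\phi=\phi'\otimes\phi''$, apply the triangle inequality in $L^2(0,\infty)$, rescale $s$ in each term, and use (15):

$$\langle\phi|L|\phi\rangle^{1/2}\le\sum_a\frac{|\langle f_a|\phi'\rangle|}{\sqrt\kappa}\,\langle\phi''|L_a|\phi''\rangle^{1/2}\le1.$$

So $\sigma$ is a CSS of $\Psi$, and

$$E_R(\Psi)=10\ell\log_2\tfrac94+H(w)+(1-\epsilon)^ME_R(\psi)\ge N-67\log_2N-O(1). \tag{17}$$

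Distinct labels are orthogonal on at least ten triples, so cross terms do not contribute to the subsystems of $\Psi$. These therefore equal the subsystems of $\sigma$. The pairing by $Z^{\otimes M}$ makes them diagonal, and they are non-degenerate. The diagonal $q$ is a product by construction, so $q=p^\times$ and $\Psi$ is solely quantum. Moreover $p\ne p^\times$, because every triple of $\Psi$ holds exactly one excitation.

Any other CSS has the same diagonal. Averaging it over a common $Z$ rotation of each triple preserves that diagonal and gives another CSS. By the equality case of (15), this has the form of $\sigma$ in (16), with possibly different weights on the individual product states of the last $M$ qubits. Equation (5) then fixes those weights. Finally, $\psi$ can be recovered from $\Psi$, so the family has dimension at least $2^MM^{-37}-2\ge c\,2^NN^{-67}$. This proves (C).

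We turn last to the symmetric states considered in [7]. We use the theorem of Hübener *et al.* [20]: for $N\ge3$, every product unit vector of maximal overlap with a non-zero symmetric vector has the form $|\mu,\varphi\rangle^{\otimes N}$, up to a phase.

Write $b_k(\mu)=\binom Nk\mu^k(1-\mu)^{N-k}$ and $B=b_1+b_{N-1}$. Let $\mu_0\le\tfrac12$ be a global maximizer of $B$. For $N\ge5$ we have $B(\tfrac12)\le\tfrac5{16}<e^{-1}<B(1/N)$, so $0<\mu_0<\tfrac12$. Define

$$|\psi\rangle=\frac{\sqrt{b_1(\mu_0)}\,|N,1\rangle+\sqrt{b_{N-1}(\mu_0)}\,|N,N-1\rangle}{\sqrt{B(\mu_0)}}. \tag{18}$$

Following the group averaging method of [19,21], let $\sigma$ be the equal mixture of $|\mu_0,\varphi\rangle^{\otimes N}$ over the multiples $\varphi$ of $2\pi/(N-2)$. The only excitation numbers congruent to $1$ modulo $N-2$ are $1$ and $N-1$. Hence $\sigma\psi=B(\mu_0)\psi$ and $L=|\psi\rangle\langle\psi|/B(\mu_0)$. For $\phi=|\mu,\varphi\rangle^{\otimes N}$, put $\beta=\sqrt{\mu\mu_0}+\sqrt{(1-\mu)(1-\mu_0)}\le1$. Then

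$$\langle\phi|L|\phi\rangle^{1/2}\le\frac{\beta^N\,B(\sqrt{\mu\mu_0}/\beta)}{B(\mu_0)}\le1,$$

and equality requires $\mu=\mu_0$. By [20] and (3), $\sigma$ is a CSS, and every CSS has the diagonal of independent bits with mean $\mu_0$.

The condition $B'(\mu_0)=0$ says that $\psi$ has mean excitation number $N\mu_0$. Thus $\rho_n=\sigma_n=\operatorname{diag}(1-\mu_0,\mu_0)$, and $\psi$ is solely quantum. It is not equivalent to a W state, because the local unitary invariant $p$ involves two excitation numbers. For $N=5$, the maximum of $B$ occurs at $\mu_0(1-\mu_0)=\tfrac16$, which gives

$$|\psi\rangle=\sqrt{\tfrac12+\tfrac5{6\sqrt3}}\;|5,1\rangle+\sqrt{\tfrac12-\tfrac5{6\sqrt3}}\;|5,4\rangle,\qquad E_R=\log_2\tfrac{12}5 .$$

Now let $\psi$ be any symmetric state with $N\ge3$. Permuting the qubits of a CSS gives a CSS, so (5) shows that every $v_s$ is symmetric. By (3) and the Cauchy–Schwarz inequality, a contact vector $\phi$ maximizes the overlap with the symmetric vector $L\phi$. By [20] it is a tensor power.

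Let $P$ and $Q$ be the distributions of the excitation number in $\psi$ and $\sigma$. We have just shown that $Q$ is a mixture of binomial distributions. Such a mixture is either supported on $\{0,N\}$ or positive everywhere. A solely classical state has $P=Q$, which gives the second assertion of (D).

For the last assertion, define $R(P)=\sum_{N/4\le k<3N/4}|P_{k+1}-P_k|$. Each binomial distribution is unimodal, and is $O(N^{-1/2})$ on this range uniformly in $\mu$. By convexity, a solely classical state therefore has

$$R(P)=O(N^{-1/2}). \tag{19}$$

For a solely quantum state, $Q_k=b_k(\mu)$ for a single $\mu$. The normalized projector on the symmetric subspace is separable, so $E_R\le\log_2(N+1)$. Monotonicity of the relative entropy then gives $\sum_kP_k\ln(P_k/Q_k)\le\ln(N+1)$. Hoeffding's bound gives $\sum_kQ_ke^{(k-N\mu)^2/N}\le3$. The Gibbs variational inequality combines these into

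$$\operatorname{Var}_P(k/N)\le\frac{\ln(3N+3)}N. \tag{20}$$

Let $\psi$ be uniformly random in the symmetric subspace. In any fixed single qubit basis, $P$ is uniform on the probability simplex. The mean of $|P_{k+1}-P_k|$ is $1/(N+1)$, and the means of $R(P)$ and $\operatorname{Var}_P(k/N)$ tend to $\tfrac12$ and $\tfrac1{12}$. Both functions are Lipschitz in $\psi$ with absolute constants. By Levy's lemma [22], any fixed deviation from these means has exponentially small probability.

Both functions are also $O(N)$-Lipschitz in the choice of basis. A union bound over $O(N^3)$ bases shows that, with probability at least $1-e^{-cN}$, we have $R(P)>\tfrac14$ and $\operatorname{Var}_P(k/N)>\tfrac1{24}$ in every basis at once. This includes the eigenbasis of $\rho_n$, so (19) and (20) both fail. This completes (D).

In summary, whether the mutual GP on loops is wholly classical or wholly quantum is decided by the subsystems and the diagonal of a closest separable state. On open paths both kinds of correlation contribute for every entangled state. The mixture anticipated in [7] is typical of symmetric states, but S and W states do not exhaust the exceptions. Among general states, both limits contain exponentially large families within $O(\log N)$ of maximal entanglement, and a logarithmic deficit is unavoidable for free states in the classical limit. These families come from a probabilistic argument, and we have not optimized the constants $37$ and $67$. It remains open whether a symmetric state with all $N+1$ amplitudes non-zero can be solely classical.

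---

[1] M. V. Berry, Proc. R. Soc. London A **392**, 45 (1984).

[2] Y. Aharonov and J. Anandan, Phys. Rev. Lett. **58**, 1593 (1987).

[3] J. Samuel and R. Bhandari, Phys. Rev. Lett. **60**, 2339 (1988).

[4] E. Sjöqvist *et al.*, Phys. Rev. Lett. **85**, 2845 (2000).

[5] E. Sjöqvist, Phys. Rev. A **62**, 022109 (2000); D. M. Tong, E. Sjöqvist, L. C. Kwek, C. H. Oh and M. Ericsson, arXiv:quant-ph/0309130.

[6] M. Johansson, M. Ericsson, K. Singh, E. Sjöqvist and M. S. Williamson, arXiv:1202.0716.

[7] M. S. Williamson and V. Vedral, arXiv:quant-ph/0702080.

[8] M. S. Williamson and V. Vedral, arXiv:0906.0673.

[9] V. Vedral and M. B. Plenio, Phys. Rev. A **57**, 1619 (1998).

[10] M. Hajdušek and V. Vedral, arXiv:0902.4343.

[11] M. H. Hayes, J. S. Lim and A. V. Oppenheim, IEEE Trans. Acoust. Speech Signal Process. **28**, 672 (1980).

[12] K. Życzkowski, P. Horodecki, A. Sanpera and M. Lewenstein, Phys. Rev. A **58**, 883 (1998).

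[13] S. Friedland and G. Gour, J. Math. Phys. **52**, 052201 (2011).

[14] S. Ishizaka, arXiv:quant-ph/0203084.

[15] D. Gross, S. T. Flammia and J. Eisert, Phys. Rev. Lett. **102**, 190501 (2009).

[16] Y. Nakata, P. S. Turner and M. Murao, arXiv:1111.2747.

[17] J. Friedman, J. Kahn and E. Szemerédi, in *Proc. 21st ACM Symposium on Theory of Computing* (1989), p. 587.

[18] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[19] T.-C. Wei, M. Ericsson, P. M. Goldbart and W. J. Munro, arXiv:quant-ph/0405002.

[20] R. Hübener, M. Kleinmann, T.-C. Wei, C. González-Guillén and O. Gühne, arXiv:0905.4822, Lemma 1.

[21] M. Hayashi, D. Markham, M. Murao, M. Owari and S. Virmani, Phys. Rev. A **77**, 012104 (2008).

[22] P. Hayden, D. W. Leung and A. Winter, Commun. Math. Phys. **265**, 95 (2006).
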